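\documentclass[12pt]{article}
\usepackage[top = 2 cm, bottom = 2.5 cm, left = 2.5 cm, right = 2 cm]{geometry}
\usepackage{cite, amssymb, amsmath}

\begin{document}

\title{Optimal Conversion of $CPT$ Violation into Baryon Asymmetry and a Cold Mirror World}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how much asymmetry a mass difference $M$ between inflaton and anti-inflaton can produce during perturbative reheating in a globally $CPT$-symmetric pair of universes. For any number of inflaton states, with arbitrary mixing and widths, the asymmetry per decay is at most $\sin\min(M\langle t\rangle,\pi/2)$, where $\langle t\rangle$ is the mean lifetime. This bound is optimal. We then solve an explicit two-field model. With one sector in our spacetime, it comes within a factor of two of the bound. For an inflaton mass of $10^{13}$~GeV its baryon yield is $10^7$ times the earlier equilibrium estimate, and it is not washed out. With both sectors present, the splitting can decouple the long-lived inflaton state from the mirror world. Starting from a mirror-symmetric state, $M\approx3$~GeV gives a temperature ratio $0.22<T'/T<0.26$, the observed baryon asymmetry, and equal numbers of ordinary and mirror baryons.
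\end{abstract}

\section{Introduction}

The $CPT$ theorem equates the masses of particles and antiparticles, but it rests on Lorentz invariance, and cosmology singles out a rest frame. One may therefore require $CPT$ only of a pair of universes \cite{BFT} and allow it to fail in each of them. Building on \cite{BG}, Chaichian, Gogberashvili, Mnatsakanova and Tsiskaridze \cite{CGMT} proposed that such a local violation separates the inflaton from an anti-inflaton by an energy $M$. They argued that our world then reheats to a higher temperature than its mirror partner. Treating $M$ as a chemical potential, they also estimated the baryon asymmetry of the Universe (BAU) at reheating temperature $T_R$:
\begin{equation}\label{old}
B_U=\frac{n_b-\bar n_b}{s}\sim10^{-3}\,\frac{M}{T_R}~.
\end{equation}
The measured value is $B_U\approx8.7\times10^{-11}$ \cite{Planck}.

In \cite{CGMT} the temperature ratio is not computed, and the survival of \eqref{old} is left open. The second point is serious. The interactions used there conserve $B-L$, and after the splitting disappears sphalerons enforce \cite{HT}
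\begin{equation}\label{sph}
B=\frac{28}{79}\,(B-L)~,
\end{equation}
so a plasma with $B-L=0$ loses its asymmetry. Other equilibrium mechanisms based on $CPT$-odd energy shifts \cite{CK,BCKP,Dolgov} avoid this by a suitable freeze-out, but they too are limited by the ratio of the shift to the temperature.

If the mirror sector shares our spacetime, nucleosynthesis requires $x=T'/T\lesssim1/2$ \cite{BCV}. This has been obtained from a mirror-odd expectation value \cite{BDM,IK}, from asymmetric late decays \cite{CKT}, from unequal initial values of two inflatons \cite{BV,CR}, and from a suppressed coupling to the mirror sector \cite{MO}. In these constructions a substantial difference between the sectors is supplied by the couplings, by an expectation value or by the initial state.

In this paper we find the largest effect that the splitting can have, and show how to realize it. The scale with which $M$ should be compared turns out to be the inflaton width, which is far below the temperature. We prove an optimal bound valid for any number of inflaton states. We then solve a model in which \eqref{old} is replaced by a yield of order $(M_{\rm Pl}/m)(M/T_R)$, where $m$ is the inflaton mass. Finally, we show that a relative splitting $M/m\sim3\times10^{-13}$, as the only departure from mirror symmetry, can produce both a cold mirror world and the BAU.

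Several ingredients are borrowed. The evolution equations are those of neutral kaons \cite{LOY}, applied to baryogenesis with $CPT$ intact in \cite{Covi,Ipek}. The closest model is that of Lloyd-Stubbs and McDonald \cite{LSM}. There a $CPT$-even mass term gives a yield governed by its ratio to the width, with the sign supplied by the initial phase of the inflaton. We need no such phase. Our one-sided decay uses the interference of a coherent and a dissipative coupling, which is the principle of nonreciprocal devices \cite{MC}. Our bound is of Mandelstam--Tamm type \cite{MT}, and for stable states it reduces to the known limit on distinguishing two Hamiltonians in a given time \cite{AMP}. Speed limits for open and non-Hermitian systems are given in \cite{Yadin,Nishiyama}. What we add is a sharp bound on the decay products in terms of the mean lifetime.

Section~\ref{model} defines the model, and Sec.~\ref{limit} proves the general bound. The model is solved in Sec.~\ref{solution}. We derive the temperature of the mirror world in Sec.~\ref{mirror} and the BAU in Sec.~\ref{BAU}. Section~\ref{conclusions} collects the results and their limitations.

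\section{Inflaton and Anti-inflaton in the Pair-Universe Model}\label{model}

Let $\mathcal P$ exchange the Standard Model with its mirror copy, and a real inflaton $\varphi$ with its partner $\varphi'$. The fields $\varphi_\pm=(\varphi\pm\varphi')/\sqrt2$ are even and odd under $\mathcal P$. By global $CPT$ we mean the product of $\mathcal P$ and the usual $CPT$ transformation. Any term that is odd under both factors is then allowed.

Let $u^\mu$ be the unit vector of the cosmological rest frame. Near the minimum of the potential we take
\begin{equation}\label{L}
\mathcal L=\frac12\sum_\pm\left[(\partial\varphi_\pm)^2-m_\pm^2\varphi_\pm^2\right]
+\frac M2\,u^\mu\left(\varphi_-\partial_\mu\varphi_+-\varphi_+\partial_\mu\varphi_-\right)+\mathcal L_{\rm int}~.
\end{equation}
The $M$ term is a standard $CPT$-odd scalar operator \cite{SME}. It is also odd under $\mathcal P$, so it respects global $CPT$. For $m_\pm=m$, the circular modes $\varphi_+\pm i\varphi_-$ have rest energies $\sqrt{m^2+M^2/4}\pm M/2$. These are the inflaton and the anti-inflaton, split by exactly $M$. Two real fields are needed, since for one field $\varphi\,u^\mu\partial_\mu\varphi$ merely shifts the mass.

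In \cite{CGMT} the splitting is inferred from the conformal-time frequency $am$, where $a$ is the scale factor. That frequency describes a constant physical mass, so we treat $M$ as an independent background. In the model it is constant during reheating and vanishes afterwards.

The interactions preserve $\mathcal P$ and local $CPT$ separately:
\begin{equation}\label{Lint}
\begin{split}
\mathcal L_{\rm int}={}&-(\kappa_+\varphi_++\kappa_-\varphi_-)\,h^\dagger h-(\kappa_+\varphi_+-\kappa_-\varphi_-)\,h'^\dagger h'\\
&-\frac g4\left[(\varphi_++i\varphi_-)(\ell h)^2+(\varphi_+-i\varphi_-)(\ell'h')^2+{\rm h.c.}\right]~.
\end{split}
\end{equation}
Here $h$ is the Higgs doublet, $\ell$ is one lepton doublet, primes denote mirror fields, and $\kappa_\pm,g\ge0$.

We assume perturbative reheating. We work to leading order in the ratios of $M$, $\Delta=m_--m_+$, the widths, the Hubble rate $H$ and the temperature to $m$. For $N$ initial quanta per comoving volume, write
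\begin{equation}
a^{3/2}\varphi_\pm=\sqrt{\frac N{2m}}\left(\psi_\pm e^{-im_+t}+{\rm c.c.}\right)~.
\end{equation}
The field equation $\ddot\varphi_\pm+3H\dot\varphi_\pm+m_\pm^2\varphi_\pm\pm M(\dot\varphi_\mp+\frac32H\varphi_\mp)=0$, with decays included in the Weisskopf--Wigner approximation \cite{LOY}, becomes
\begin{equation}\label{eom}
\dot\psi_+=-\frac{\Gamma_+}2\,\psi_+-\frac M2\,\psi_-~,\qquad
\dot\psi_-=-\left(\frac{\Gamma_-}2+i\Delta\right)\psi_-+\frac M2\,\psi_+~.
\end{equation}
The symmetry $\mathcal P$ forbids any other off-diagonal entry. The surviving fraction of quanta is $n(t)=|\psi_+|^2+|\psi_-|^2$.

The rate into ordinary Higgs pairs is $|\kappa_+\psi_++\kappa_-\psi_-|^2/8\pi m$. The operator $(\ell h)^2$ opens three charge channels, each contributing $g^2s_{12}/4$ after identical-particle factors, where $s_{12}$ is the squared mass of the lepton pair. The massless four-body phase space is $m^4/24576\pi^5$, and the mean of $s_{12}$ over it is $m^2/6$. The rates into antileptons (upper sign) and leptons (lower sign) are therefore
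\begin{equation}
\frac{\Gamma_B}4\,|\psi_+\pm i\psi_-|^2~,\qquad \Gamma_B=\frac{g^2m^5}{98304\,\pi^5}~.
\end{equation}
The mirror rates follow from $\psi_-\to-\psi_-$, and the total widths are $\Gamma_\pm=\kappa_\pm^2/4\pi m+\Gamma_B$.

Set $y_\pm=\sqrt{\Gamma_\pm}\,\psi_\pm$. Let $F$ and $F'$ be the decay rates into the two sectors. Let $G$ and $G'$ be the excess rates of antileptonic over leptonic decays. Then
\begin{equation}\label{rates}
F,\,F'=\frac{|y_+|^2+|y_-|^2}2\pm\eta\,{\rm Re}(y_+^*y_-)~,\qquad G=-G'=-\beta\,{\rm Im}(y_+^*y_-)~,
\end{equation}
where
\begin{equation}
\eta=\sqrt{\left(1-\frac{\Gamma_B}{\Gamma_+}\right)\left(1-\frac{\Gamma_B}{\Gamma_-}\right)}~,\qquad
\beta=\frac{\Gamma_B}{\sqrt{\Gamma_+\Gamma_-}}~.
\end{equation}
We start from $\psi(0)=(1,0)$, that is, from a single real inflaton which treats both worlds alike. For $M=0$ the sectors would reach the same temperature and contain no net baryons.

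\section{Upper Limit on $CPT$ Violation Effects}\label{limit}

The bound does not depend on the model above. Consider any finite number of inflaton states obeying
\begin{equation}\label{general}
i\dot\psi=\left[\mathcal M(t)-\frac i2\,\Gamma(t)+V(t)\right]\psi~,\qquad \|V(t)\|\le\frac{M(t)}2~,
\end{equation}
with Hermitian $\mathcal M$ and $V$, and with $\Gamma\ge0$. Suppose that a unitary $Z$ with $Z^2=1$ commutes with $\mathcal M$, $\Gamma$ and the normalized initial density matrix. Thus only the splitting $V$ breaks $Z$.

An asymmetry in the decays is a Hermitian matrix $X(t)$ with $ZXZ=-X$ and $-\Gamma\le X\le\Gamma$. For $Z=\mathcal P$ it may be the difference of the rates into the two sectors. For $Z=CP$ it may be the difference of the rates into matter and antimatter. We show that, for every $\tau$,
\begin{equation}\label{bound}
\boxed{\;\int_0^\tau\left|\langle X\rangle\right|dt\le\sin\Theta~,\qquad
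\Theta=\min\left\{\frac\pi2,\ \int_0^\tau M(t)\,n(t)\,dt\right\}\;}
\end{equation}
where $\langle X\rangle=\psi^\dagger X\psi$ and $n=\psi^\dagger\psi$, both averaged over the initial state. For constant $M$ and $\tau=\infty$, the last integral is $M\langle t\rangle$.

The initial density matrix is a mixture of eigenvectors of $Z$, and the right side of \eqref{bound} is concave in $\int Mn\,dt$. It is therefore enough to treat one eigenvector. Decompose $\psi=\psi_e+\psi_o$ into even and odd parts, and put $n_i=\psi_i^\dagger\psi_i$ and $F_i=\psi_i^\dagger\Gamma\psi_i$. From \eqref{general},
\begin{equation}\label{balance}
\dot n_e=-F_e-J~,\qquad\dot n_o=-F_o+J~,\qquad
|J|=2\left|{\rm Im}\,\psi_o^\dagger V\psi_e\right|\le M\sqrt{n_en_o}~.
\end{equation}
Since $X$ is odd, $\langle X\rangle$ is unchanged by $\psi\to s\psi_e+\psi_o/s$ for $s>0$. Hence $|\langle X\rangle|\le s^2F_e+F_o/s^2$, and minimizing over $s$ gives
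\begin{equation}\label{CS}
|\langle X\rangle|\le2\sqrt{F_eF_o}~.
\end{equation}

Define $\theta\in[0,\pi]$ by $n_o/n_e=\tan^2(\theta/2)$. Fix $\theta_0\in(0,\pi/2]$, put $c=\cos\theta_0$, and introduce
\begin{equation}
W(n_e,n_o)=n\,w(\theta)~,\qquad
w(\theta)=\begin{cases}\sin\theta_0-c\,(\theta_0-\theta)~,&0\le\theta\le\theta_0~,\\
\sin\theta~,&\theta_0\le\theta\le\pi/2~,\end{cases}
\end{equation}
extended by $w(\pi-\theta)=w(\theta)$. The function $w$ is continuously differentiable, with $|w'|\le c$ and $w\ge\sin\theta$. For $n_e,n_o>0$ the partial derivatives of $W$ are
\begin{equation}
W_e=w-w'\tan\frac\theta2~,\qquad W_o=w+w'\cot\frac\theta2~.
\end{equation}
They satisfy
\begin{equation}\label{WW}
W_o-W_e=\frac{n\,w'}{\sqrt{n_en_o}}~,\qquad U(\theta)\equiv W_eW_o=w^2+2ww'\cot\theta-w'^2~.
\end{equation}

Where $w=\sin\theta$, we have $W_e=\tan(\theta/2)>0$ and $U=1$. For $0<\theta<\theta_0$, we have $W_o>0$ and
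\begin{equation}
U'(\theta)=2c\cot\theta\,(c-w\cot\theta)\le0~,
\end{equation}
because $w\cot\theta\ge\cos\theta\ge c$. Thus $U(\theta)\ge U(\theta_0)=1$ there. The range $\theta>\pi-\theta_0$ follows by exchanging $e$ and $o$. Consequently $W_e,W_o>0$ and $W_eW_o\ge1$ everywhere. Equations \eqref{balance}--\eqref{WW} now give
\begin{equation}\label{Wdot}
\dot W=-W_eF_e-W_oF_o+(W_o-W_e)J\le-2\sqrt{F_eF_o}+cMn\le-|\langle X\rangle|+cMn~.
\end{equation}
To cover times at which $n_e$ or $n_o$ vanishes, evaluate $W$ at $(n_e+\nu,n_o+\nu)$ with $\nu>0$. Then \eqref{Wdot} holds with $n$ replaced by $n+2\nu$, and we let $\nu\to0$ after integrating over a finite interval.

Initially $W=\sin\theta_0-c\,\theta_0$, and $W\ge0$ at all times. Therefore
\begin{equation}
\int_0^\tau|\langle X\rangle|\,dt\le\sin\theta_0+\cos\theta_0\left(\int_0^\tau Mn\,dt-\theta_0\right)~.
\end{equation}
The choice $\theta_0=\Theta$ proves \eqref{bound}. If $\Theta=0$, take $\theta_0\to0$.

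The bound cannot be improved. In \eqref{eom}, set $\Delta=\Gamma_\pm=0$ until a time $t_1\le\pi/2M$, so that $\psi(t_1)=(\cos\frac12Mt_1,\,\sin\frac12Mt_1)$. Then switch on equal widths $\Gamma_\pm\to\infty$, with $\eta=1$. We obtain $\int(F-F')\,dt\to\sin Mt_1$ and $\Theta\to Mt_1$. If a short pulse of $\Delta$ first shifts the relative phase by $-\pi/2$, the same value is reached for $\int(G-G')\,dt$ with $\beta=1$.

\section{Evolution of the Inflaton Pair}\label{solution}

We return to \eqref{eom} with constant coefficients and $M>0$. Define
\begin{equation}
\bar\Gamma=\frac{\Gamma_++\Gamma_-}2~,\qquad k=\frac{\Gamma_+}{\Gamma_-}~,\qquad
\mu=\frac M{\sqrt{\Gamma_+\Gamma_-}}~,\qquad\delta=\frac\Delta{\bar\Gamma}~.
\end{equation}
Let $I_\pm=\int_0^\infty|\psi_\pm|^2dt$ and $I=\int_0^\infty\psi_+^*\psi_-\,dt$. Integrating the equations of motion for the three bilinears gives
\begin{equation}
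\Gamma_+I_++M\,{\rm Re}\,I=1~,\qquad\Gamma_-I_-=M\,{\rm Re}\,I~,\qquad(\bar\Gamma+i\Delta)\,I=\frac M2\,(I_+-I_-)~.
\end{equation}
Their solution is
\begin{equation}
\sqrt{\Gamma_+\Gamma_-}\;I=\frac{\mu\,(1-i\delta)}{(1+k)(1+\delta^2+\mu^2)}~.
\end{equation}
By \eqref{rates}, the asymmetries per initial quantum are
\begin{equation}\label{eps}
\int_0^\infty(F-F')\,dt=\frac{2\eta\mu}{(1+k)(1+\delta^2+\mu^2)}~,\qquad
\epsilon\equiv\int_0^\infty G\,dt=\frac{\beta\mu\delta}{(1+k)(1+\delta^2+\mu^2)}~.
\end{equation}
These hold to all orders in $M/\Gamma_\pm$ and for any expansion history. For $k=\eta=1$ and $\delta=0$, the first equals $\Theta+O(\Theta^3)$. Thus constant couplings already saturate \eqref{bound} at first order.

For the temperatures we also need the eigenstates. Take $\Gamma_->\Gamma_+$. The vector $(1,r)\,e^{-(\Gamma_++Mr)t/2}$ solves \eqref{eom} when
\begin{equation}\label{r}
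r+\frac1r=\frac{\Gamma_--\Gamma_++2i\Delta}M~.
\end{equation}
We exclude the case $\Delta=0$, $2M\ge\Gamma_--\Gamma_+$. Exactly one root then has $|r|<1$, and its real part is positive. The eigenvectors $(1,r)$ and $(r,1)$ have widths
\begin{equation}
\Gamma_L=\Gamma_++M\,{\rm Re}\,r~,\qquad\Gamma_S=\Gamma_++M\,{\rm Re}\,\frac1r=2\bar\Gamma-\Gamma_L>\Gamma_L~.
\end{equation}
Our initial state has the coefficients $c_L=1/(1-r^2)$ and $c_S=-r\,c_L$ in this basis.

In the long-lived state $y_-/y_+=z\equiv r/\sqrt k$, so its decays have the asymmetry
\begin{equation}\label{A}
A=\frac{F-F'}{F+F'}=\frac{2\eta\,{\rm Re}\,z}{1+|z|^2}~.
\end{equation}
According to \eqref{r}, $z=1$ is reached at
\begin{equation}\label{dark}
\Delta=0~,\qquad M=\frac{1-k}{1+k}\,\sqrt{\Gamma_+\Gamma_-}~,
\end{equation}
where $\Gamma_L/\Gamma_S=2k/(1+k^2)$. If $\Gamma_B$ is negligible, then $\eta=1$, and at this point \emph{the long-lived state does not decay into the mirror world at all}. Its even and odd components cancel in the mirror amplitude and add in ours.

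\section{Temperature of the Mirror World}\label{mirror}

Each decay deposits an energy $m$, which then redshifts. We neglect energy exchange between the sectors and check this in Sec.~\ref{BAU}. The final values of $\rho a^4$ are
\begin{equation}
E=mN\int_0^\infty aF\,dt~,\qquad E'=mN\int_0^\infty aF'\,dt~.
\end{equation}
Above the electroweak scale both plasmas have $g_*=106.75$, so $x^4=E'/E$.

We neglect the interval $t\lesssim1/m$ and set $a(0)=0$. For a flat universe of matter and radiation, $d(1/H)/dt$ lies between $3/2$ and $2$, and hence $1/2\le Ht\le2/3$. In particular, $a/t^{1/2}$ is nondecreasing and $a/t$ is decreasing.

We first find how large $M$ must be in any model of the form \eqref{general} with $Z=\mathcal P$ and $M(t)\le M$. Let angle brackets average over the decay time, whose density is $-\dot n=F+F'$, so that $E+E'=mN\langle a\rangle$. For any $\tau$, the bound \eqref{bound} and the decrease of $a/t$ give
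\begin{equation}
\int_0^\tau a\,|F-F'|\,dt\le M\,a(\tau)\,\langle\min(t,\tau)\rangle\le M\tau\,\langle a\rangle~.
\end{equation}
If $f(\tau)$ is the fraction of $E+E'$ that comes from decays after $\tau$, it follows that
\begin{equation}\label{necessary}
\frac{|1-x^4|}{1+x^4}\le M\tau+f(\tau)~.
\end{equation}
Thus $x\le1/2$ requires $M\tau>0.78$, where $\tau$ is the time at which $90\%$ of $E+E'$ has been released. The splitting must be at least comparable to the rate of reheating.

In our model a splitting comparable to the widths is also sufficient. Write $y=y_L+y_S$ for the contributions of the two eigenstates, and use the norm $\|y\|^2=\int_0^\infty a\,y^\dagger y\,dt$. Each eigenstate separately obeys $y^\dagger y=-\dot n$, so
\begin{equation}
\|y_j\|^2=|c_j|^2\left(1+|r|^2\right)\int_0^\infty a(s/\Gamma_j)\,e^{-s}\,ds~,\qquad j=L,S~.
\end{equation}
Since $a(s/\Gamma_S)\le(\Gamma_L/\Gamma_S)^{1/2}a(s/\Gamma_L)$, we have
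\begin{equation}\label{d}
\|y_S\|\le d\,\|y_L\|~,\qquad d=\left|\frac{c_S}{c_L}\right|\left(\frac{\Gamma_L}{\Gamma_S}\right)^{1/4}=|r|\left(\frac{\Gamma_L}{\Gamma_S}\right)^{1/4}~.
\end{equation}
By \eqref{rates}, $\sqrt{E/mN}$ and $\sqrt{E'/mN}$ are seminorms of $y$ bounded by $\|y\|$. On $y_L$ they equal $\|y_L\|\sqrt{(1\pm A)/2}$. For $\sqrt2\,d<\sqrt{1+A}$, the triangle inequality therefore gives
\begin{equation}\label{x}
\frac{\sqrt{1-A}-\sqrt2\,d}{\sqrt{1+A}+\sqrt2\,d}\le\left(\frac{T'}T\right)^2\le\frac{\sqrt{1-A}+\sqrt2\,d}{\sqrt{1+A}-\sqrt2\,d}~.
\end{equation}

At the point \eqref{dark} with $\eta=1$, this reads $x^2\le d/(1-d)$, with $d\le2^{1/4}k^{3/4}$. The mirror world becomes arbitrarily cold as $k\to0$. The first expression for $d$ in \eqref{d} holds for any initial state with $c_L\ne0$, so in this limit $x$ does not depend on the initial direction of the inflaton.

The parameters need not be close to \eqref{dark}. For $k\to0$, \eqref{r} gives $z=\mu/(1+i\delta)$. With $\eta=1$, the requirement $x\le1/2$ becomes
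\begin{equation}\label{window}
\left(\mu-\frac{17}{15}\right)^2+\delta^2\le\left(\frac8{15}\right)^2~,
\end{equation}
which allows $3/5\le\mu\le5/3$ at $\delta=0$.

\section{Baryon Asymmetry from Reheating}\label{BAU}

Every leptonic decay changes $B-L$ by two units, so reheating leaves $B-L=2\epsilon N$. Let $S$ be the final comoving entropy of our sector, and define $T_R=4mN/3S$. This is the usual reheating temperature when the decay is sudden and feeds one sector. From \eqref{sph},
\begin{equation}\label{BU}
B_U=\frac{42}{79}\,\epsilon\,\frac{T_R}m~.
\end{equation}
Because $G'=-G$, the mirror sector receives the same excess with the opposite sign, the sign being a matter of naming mirror particles. Provided sphalerons act in both sectors, the two worlds end with \emph{equal baryon number densities, whatever their temperatures}.

This asymmetry survives. Inverse decays are exponentially suppressed for $T_R\ll m$. We assume that any other source of $B-L$ violation is heavy and acts only through the neutrino-mass operator. Its scattering rate is of order $(T/10^{13}\,{\rm GeV})\,H$ \cite{BDP}, which is negligible at the temperatures used below.

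It remains to relate $T_R$ to the width. The entropy from a decaying species is a standard problem \cite{ST}, and simple bounds suffice here. With $M_{\rm Pl}=2.435\times10^{18}$~GeV, the Friedmann equation is
\begin{equation}
3M_{\rm Pl}^2\,a^2\dot a^2=mN\int_0^t\dot a\,n\,dt'~.
\end{equation}
The integral lies between $an$ and $a$. Setting $a_0(t)=(3mNt^2/4M_{\rm Pl}^2)^{1/3}$, we obtain $a_0(\int_0^t\sqrt n\,dt')\le a(t)\le a_0(t)$. For $n=e^{-\Gamma_Lt}$, the ratio $\xi=\langle a\rangle/a_0(1/\Gamma_L)$ then lies between
\begin{equation}
\int_0^\infty\left[2\left(1-e^{-s/2}\right)\right]^{2/3}e^{-s}ds\approx0.7143
\qquad\text{and}\qquad\int_0^\infty s^{2/3}e^{-s}ds\approx0.9027~.
\end{equation}
Our solution is almost exponential:
\begin{equation}
n\,e^{\Gamma_Lt}=\frac{|1-r^2q|^2+|r|^2|1-q|^2}{|1-r^2|^2}~,\qquad q=e^{-M(1/r-r)t/2}~,\qquad|q|\le1~.
\end{equation}
For $|r|^2\le10^{-3}$ this lies between $0.996$ and $1.0081$. Using $\langle a\rangle=\int\dot a\,n\,dt$, the lower and upper limits on $\xi$ are multiplied by $0.996^{4/3}$ and $1.0081$, so $0.71<\xi<0.911$. Substituting $E=mN\langle a\rangle/(1+x^4)$ in $S=\frac43(\pi^2g_*/30)^{1/4}E^{3/4}$ gives
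\begin{equation}\label{TR}
T_R=\left(\frac{40}{\pi^2g_*}\right)^{1/4}\left(\frac{1+x^4}\xi\right)^{3/4}\sqrt{M_{\rm Pl}\Gamma_L}
=(0.47\text{--}0.57)\,(1+x^4)^{3/4}\sqrt{M_{\rm Pl}\Gamma_L}~.
\end{equation}

We now apply these results to the two ways of reading the pair-universe picture.

Suppose first that the partner universe lies on the other side of the Big Bang, so that only one Standard Model is reheated in our spacetime. Drop the primed fields in \eqref{Lint} and set $\kappa_\pm=0$. The remaining interaction conserves $CP$, under which $\varphi_-$ is odd, and only $M$ breaks it. Equation \eqref{eom} holds with $\Gamma_\pm=\Gamma=\Gamma_B/2$, so $n=e^{-\Gamma t}$. The expression for $G$ in \eqref{rates} holds with $\beta=\Gamma_B/\Gamma=2$. Thus
\begin{equation}
\epsilon=\frac{M\Delta}{\Gamma^2+\Delta^2+M^2}~.
\end{equation}
For $\Delta=\Gamma\gg M$ this is $M/2\Gamma$, one half of the limit \eqref{bound}. Equations \eqref{BU} and \eqref{TR}, with $x=0$ and $\Gamma_L=\Gamma$, give
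\begin{equation}\label{new}
\boxed{\;B_U\approx(0.06\text{--}0.09)\,\frac{M_{\rm Pl}}m\,\frac M{T_R}\;}
\end{equation}
For the values $m=10^{13}$~GeV and $T_R=10^{10}$~GeV used in \cite{CGMT}, this exceeds \eqref{old} by more than $10^7$. The observed BAU needs $M\approx5\times10^{-5}$~GeV instead of about $10^3$~GeV. By \eqref{bound}, no model of the form \eqref{general} with $Z=CP$ and the same $m$, $T_R$, mean lifetime and $B-L$ per decay can manage with less than half of this splitting.

Suppose next that both sectors share our spacetime. Take
\begin{equation}\label{point}
\begin{gathered}
m=10^{13}~{\rm GeV}~,\qquad\Gamma_+=0.1~{\rm GeV}~,\qquad\Gamma_-=100~{\rm GeV}~,\\
M=\sqrt{10}~{\rm GeV}~,\qquad\Delta=5~{\rm GeV}~,\qquad\beta=9\times10^{-5}~.
\end{gathered}
\end{equation}
The couplings are $\kappa_+\approx3.5\times10^6$~GeV, $\kappa_-\approx1.1\times10^8$~GeV and $g^{-1/2}\approx1.8\times10^{15}$~GeV. The formulas above give
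\begin{equation}
\begin{gathered}
r=0.03137-0.00315\,i~,\qquad\Gamma_L=0.1992~{\rm GeV}~,\qquad\eta=0.99857~,\\
A=0.99359~,\qquad d=0.00666~,\qquad\epsilon=4.47\times10^{-6}~.
\end{gathered}
\end{equation}
From \eqref{x}, \eqref{TR} and \eqref{BU},
\begin{equation}\label{result}
0.22<\frac{T'}T<0.26~,\qquad T_R=(3.3\text{--}4.0)\times10^8~{\rm GeV}~,\qquad B_U=(7.8\text{--}9.5)\times10^{-11}~.
\end{equation}
The remaining range in $B_U$ comes from our bounds on $\xi$, and a change of about ten percent in $\beta$ covers it. The usual estimate of the mirror radiation density \cite{BCV} gives $\Delta N_{\rm eff}\approx6.14\,x^4<0.03$.

The approximations are consistent at this point. We have $\Gamma_-/m=10^{-11}$ and $T_R/m\approx4\times10^{-5}$. Thermal corrections to $\Delta$ and $M$ are of order $\Gamma_-T^2/m^2$. Both sectors reheat far above the electroweak scale. Inflaton exchange induces a coupling $h^\dagger h\,h'^\dagger h'$ of strength $(\kappa_-^2-\kappa_+^2)/m^2\approx10^{-10}$, well below the value $10^{-8}$ at which the sectors would equilibrate \cite{CR}. As in other mirror models, the bare portal couplings must also be small.

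\section{Conclusions}\label{conclusions}

During perturbative reheating, an inflaton--anti-inflaton splitting produces an asymmetry per decay of at most $\sin\min(M\langle t\rangle,\pi/2)$, and this limit can be approached arbitrarily closely. A two-field model with constant couplings attains half of it in the matter--antimatter channel. The resulting BAU \eqref{new} exceeds the equilibrium estimate by a factor proportional to $M_{\rm Pl}/m$, and it is stored in $B-L$.

When both sectors are present, the same splitting makes the long-lived inflaton decay almost entirely into one of them. Both effects proposed in \cite{CGMT} then follow from one globally $CPT$-invariant Lagrangian and a mirror-symmetric initial state. The model also predicts equal ordinary and mirror baryon densities. Mirror baryons would therefore supply about one fifth of the dark matter, and another component is needed for the rest.

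Some matters are not settled here. We have not derived $M$ from gravity or explained why it later vanishes, as it must in view of laboratory tests of $CPT$. A cold mirror world requires the coincidence \eqref{window} between $M$ and the widths. It also requires a cancellation in $\Delta$ against loop corrections of order $\Gamma_-$, at the level of a few percent for \eqref{point}. We have assumed a large-field completion of \eqref{L} and \eqref{Lint} that preserves their symmetries and leaves the inflaton dominant. Cosmological perturbations have not been computed, and in the one-sector example $\varphi_-$ should be heavy during inflation to suppress fluctuations of the initial direction. Finally, \eqref{bound} concerns linear evolution and does not restrict amplification by preheating or stimulated decay.

\end{document}
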